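\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\SL}{{\rm SL}_2(\Z)}
\newcommand{\vol}{{\rm vol}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\title{Stable Hamiltonian structures without closed orbits\\ in dimension five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Hutchings and Taubes, a closed 3-manifold carrying a stable
Hamiltonian structure without closed Reeb orbits fibers over the circle. We
show that this fails in the next dimension. We construct such structures on
closed aspherical 5-manifolds none of whose finite covers fibers over the
circle. All asymptotic cycles of the Reeb flows vanish, and closed orbits are
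excluded by a closed one-form with coefficients in a flat bundle.
\end{abstract}

\section{Introduction}\label{intro}

M.~Hutchings and C.~Taubes \cite{HT} extended the three-dimensional Weinstein
conjecture from contact forms to stable Hamiltonian structures. Recall that a
{\it stable Hamiltonian structure} on a closed manifold of dimension $2n+1$ is
a pair $(\lambda,\omega)$, where $\lambda$ is a one-form and $\omega$ is a
closed two-form, such that $\lambda\wedge\omega^n$ is a volume form and
$\ker\omega\subset\ker d\lambda$. Its {\it Reeb field} $R$ is determined by
$\iota_R\omega=0$ and $\lambda(R)=1$. We call the structure {\it aperiodic} if
$R$ has no closed orbit. All manifolds and forms in this paper are smooth.

\begin{theorem}[Hutchings and Taubes \cite{HT}]\label{ht}
A closed connected oriented 3-manifold with an aperiodic stable Hamiltonian
structure is a $T^2$-bundle over the circle.
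\end{theorem}

Some exception is needed in every dimension. The mapping torus of a
symplectomorphism without periodic points carries an aperiodic stable
Hamiltonian structure, in which $\lambda$ is closed. The natural
higher-dimensional form of Theorem \ref{ht} is therefore the following
question: {\it must a closed manifold with an aperiodic stable Hamiltonian
structure fiber over the circle?} The published aperiodic examples known to
us, such as the tori of E.~Zehnder \cite{Z} and the hypersurfaces of M.~Usher
\cite{U}, all do.

We answer the question negatively in dimension five, the lowest dimension that
Theorem \ref{ht} allows. The answer stays negative if one is permitted to pass
to finite covers. To describe the dynamics of the examples we use a notion of
S.~Schwartzman \cite{Sc}.

\begin{definition}
Let $R$ be a vector field on a closed manifold $\Sigma$. The asymptotic cycle
of an invariant probability measure $\mu$ is the class in $H_1(\Sigma;\R)$
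whose value on a closed one-form $\zeta$ is $\int\zeta(R)\,d\mu$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
For every $g\geq 1$ there is a closed connected oriented aspherical
5-manifold $\Sigma$ with $b_1(\Sigma)=2g+1$, and a stable Hamiltonian
structure on $\Sigma$, with these properties.
\begin{enumerate}
\item[{\rm (A)}] The Reeb field has no closed orbit.
\item[{\rm (B)}] No finite cover of $\Sigma$ fibers over the circle. More
strongly, no subgroup of finite index in $\pi_1(\Sigma)$ maps onto $\Z$ with
finitely generated kernel.
\item[{\rm (C)}] On every finite cover of $\Sigma$, every invariant
probability measure of the lifted Reeb flow has zero asymptotic cycle.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{levels}
There is a symplectic 6-manifold with a proper Hamiltonian function onto an
open interval, all of whose levels are regular, stable and without closed
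characteristics, and have no finite cover that fibers over the circle.
\end{corollary}

Property (C) says that ordinary closed one-forms do not detect the motion.
Closed orbits are excluded instead by a {\it twisted} closed one-form, that
is, a closed one-form with values in a flat bundle. Let $E\to N$ be a flat
plane bundle with structure group $\SL$, and let $\pi:\Sigma_E\to N$ be the
associated bundle of two-tori. If $\beta$ is a closed one-form with values in
$E$ and $k$ is a parallel integral covector along a loop $\gamma$, then
$\int_\gamma k\beta$ is a real number. These notions are explained in \S
\ref{twisted}.

\begin{theorem}\label{criterion}
Let $(\alpha,\sigma)$ be a stable Hamiltonian structure on a closed 3-manifold
$N$, and let $\beta$ be a closed one-form with values in $E$. Then $\beta$
determines a stable Hamiltonian structure on $\Sigma_E$ whose Reeb flow covers
that of $(\alpha,\sigma)$. It is aperiodic if and only if every simple closed
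Reeb orbit $\gamma$ in $N$ carries a parallel integral covector $k$ with
\begin{equation}\label{irr}
\int_\gamma k\beta\ \notin\ \Q .
\end{equation}
\end{theorem}

The point of Theorem \ref{main} is that (\ref{irr}) can hold for all closed
orbits even when each of them is rationally null-homologous in every finite
cover of $N$. The criterion also applies over many other bases.

\begin{corollary}\label{all}
Every closed orientable aspherical 3-manifold has a finite cover $N$ such that
some $T^2$-bundle over $N$ carries an aperiodic stable Hamiltonian structure.
\end{corollary}

We now compare these statements with earlier work. In dimension three,
A.~Rechtman \cite{R} obtained results close to Theorem \ref{ht} for geodesible
flows, and R.~Cardona and A.~Rechtman \cite{CR} classified the aperiodic stable
Hamiltonian structures. If stability is dropped, there are aperiodic
hypersurfaces diffeomorphic to spheres. They were constructed by V.~Ginzburg
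\cite{G} and M.~Herman \cite{He} in high dimensions, and recently in $\R^4$ in
\cite{GMPR}. They cannot be stable, because a closed stable hypersurface of
$\R^{2n}$ has a closed characteristic \cite{HZ}. Cardona \cite{Ca} constructed
aperiodic Beltrami fields on all closed manifolds of odd dimension at least
five. These fields need not preserve a volume form, whereas a Reeb field
preserves $\lambda\wedge\omega^n$.

Our construction uses three known ingredients. The removal of closed orbits by
an irrational cohomology class is Zehnder's idea. Integrable stable Hamiltonian
structures on regions $T^2\times[0,1]$ are studied by K.~Cieliebak and
E.~Volkov \cite{CV}. Graph manifolds that do not virtually fiber were found by
J.~Luecke and Y.-Q.~Wu \cite{LW}, and equation (\ref{bkn}) below is a case of
the equations used in \cite{N,BS} to study them. What is new is the choice of a
flat bundle whose holonomy copies the gluing maps of the graph manifold. It
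allows Zehnder's mechanism to work along every Seifert fiber at once.

Two problems are not settled here. Our 5-manifolds have positive first Betti
number, and we do not know whether a simply connected one can carry an
aperiodic stable Hamiltonian structure. Also, the class $[\omega]$ in our
examples is not a multiple of a rational class, so they say nothing about exact
structures or about the Weinstein conjecture for contact forms.

\section{Twisted closed one-forms}\label{twisted}

We write $S^1=\R/\Z$ and $T^2=\R^2/\Z^2$, and we denote the standard basis of
$\R^2$ by $e_1,e_2$. Vectors are columns and covectors are rows.

A {\it flat plane bundle} $E\to N$ is given by an open cover $\{U\}$ of $N$ and
a cocycle of locally constant maps $A_{UV}:U\cap V\to\SL$. The point $(p,y)$ of
$V\times\R^2$ is identified with the point $(p,A_{UV}y)$ of $U\times\R^2$. The
same rule, applied to $y\in T^2$, defines the torus bundle
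$\pi:\Sigma_E\to N$.

\begin{definition}
A closed one-form $\beta$ with values in $E$ is a collection of closed
$\R^2$-valued one-forms $\beta_U$ on the sets $U$ such that
$\beta_U=A_{UV}\beta_V$ on $U\cap V$.
\end{definition}

Let $\gamma:[0,T]\to N$ be a loop. A {\it parallel integral covector} along
$\gamma$ is a parallel section $k$ of $\gamma^*E^*$ which has integer entries
in the charts and satisfies $k(T)=k(0)$. The function $k\beta(\dot\gamma)$ does
not depend on the chart, and $\int_\gamma k\beta$ denotes its integral over
$[0,T]$.

Twisted forms can be obtained from affine actions of the fundamental group.

\begin{lemma}\label{rep}
Let $\rho:\pi_1(N)\to\SL\ltimes\R^2$ be a homomorphism. There are a flat plane
bundle $E$ and a closed one-form $\beta$ with values in $E$ with the following
property. If $\rho(h)$ is the translation by $b$, and $\gamma$ is a loop freely
homotopic to $h$, then for every integer row vector $k_0$ there is a parallel
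integral covector $k$ along $\gamma$ with $\int_\gamma k\beta=k_0b$.
\end{lemma}

\begin{proof}
The affine bundle associated with $\rho$ has a smooth section, by a partition
of unity. This is a map $F:\tilde N\to\R^2$ on the universal cover with
$F(hp)=\rho(h)F(p)$ for all $h$. Let $E$ be the bundle associated with the
linear part of $\rho$. Then $dF$ descends to a closed one-form $\beta$ with
values in $E$. The loop $\gamma$ has a lift running from some point $p$ to
$hp$. The linear part of $\rho(h)$ is trivial, so the constant covector $k_0$
along this lift closes up along $\gamma$. Its integral is
$k_0(F(hp)-F(p))=k_0b$.
\end{proof}

We also need to know when an affine map of the torus has a periodic point.

\begin{lemma}\label{affine}
Let $B\in\SL$ and $b\in\R^2$. The map $y\mapsto By+b$ of $T^2$ has no periodic
point if and only if there is an integer row vector $k$ with $kB=k$ and
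$kb\notin\Q$.
\end{lemma}

\begin{proof}
If $k$ exists, then $y\mapsto ky$ semiconjugates the map to an irrational
rotation of $S^1$, so there is no periodic point.

Suppose there is no such $k$. The integer rows with $kB=k$ span the annihilator
of the rational subspace $(B-I)\R^2$, and they all take rational values on $b$.
Hence $b=b_0+(B-I)y_0$ with $b_0\in\Q^2$ and $y_0\in\R^2$. In the coordinate
$y'=y+y_0$ the map becomes $y'\mapsto By'+b_0$. If $qb_0\in\Z^2$, it permutes
the finite set $q^{-1}\Z^2/\Z^2$.
\end{proof}

\section{Proof of Theorem \ref{criterion}}\label{bundle}

On $\pi^{-1}(U)=U\times T^2$ consider the closed $\R^2$-valued form
$$\eta_U=dy-\beta_U .$$
On overlaps $\eta_U=A_{UV}\eta_V$. Since $\det A_{UV}=1$, the products
$\eta_U^1\wedge\eta_U^2$ of the two components fit together to a closed
two-form $\tau$ on $\Sigma_E$. Put
\begin{equation}\label{structure}
\lambda=\pi^*\alpha,\qquad \omega=\pi^*\sigma+\tau .
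\end{equation}
The form $\omega$ is closed. We have $\sigma^2=0$ and $\tau^2=0$, and
$\alpha\wedge\sigma$ has top degree on $N$. Therefore
$$\lambda\wedge\omega^2=2\,\pi^*(\alpha\wedge\sigma)\wedge dy_1\wedge dy_2 ,$$
which is a volume form. In particular $\ker\omega$ is a line field.

Let $R_N$ be the Reeb field of $(\alpha,\sigma)$. Let $R$ be its unique lift to
$\Sigma_E$ on which the forms $\eta_U$ vanish. In a chart,
\begin{equation}\label{lift}
R=\bigl(R_N,\ \beta_U(R_N)\bigr).
\end{equation}
Then $\iota_R\omega=0$, $\iota_R d\lambda=0$ and $\lambda(R)=1$. So
(\ref{structure}) is a stable Hamiltonian structure with Reeb field $R$.

Every closed orbit of $R$ lies over a closed orbit of $R_N$. Let
$\gamma:[0,T]\to N$ be a simple closed orbit of $R_N$. Trivialize $\gamma^*E$
over $[0,T]$ by a parallel integral frame. Let $B\in\SL$ be the resulting
identification of the fiber at time $T$ with the fiber at time $0$, and let
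$b\in\R^2$ be the integral of $\beta(\dot\gamma)$ in this frame. By
(\ref{lift}), the first return map of $R$ to the torus
$\pi^{-1}(\gamma(0))$ is
$$y\mapsto By+Bb .$$
The parallel integral covectors along $\gamma$ are exactly the integer rows $k$
with $kB=k$, and for these $kBb=kb=\int_\gamma k\beta$. By Lemma \ref{affine},
there is no closed orbit of $R$ over $\gamma$ if and only if (\ref{irr}) holds
for some $k$. \qed

\section{Proof of Theorem \ref{main}}\label{proofmain}

We first put a stable Hamiltonian structure and a twisted closed one-form on a
class of graph manifolds. We then choose one member of the class and study the
cohomology of its finite covers.

\subsection{First step: the base}\label{base}

Fix a finite connected directed graph with at least one edge. Loops and
multiple edges are allowed. Assume that each vertex has as many incoming as
outgoing edges. To each edge $e$ assign a matrix
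$$A_e=\begin{pmatrix}a_e&b_e\\ c_e&d_e\end{pmatrix}\in\SL,\qquad c_e\neq0 .$$
To each vertex $v$ assign a compact connected oriented surface $Q_v$, with one
boundary circle for each outgoing edge and one for each incoming edge.

Choose disjoint collars of the boundary circles, with positively oriented
coordinates $(r,\phi)$, $\phi\in S^1$. We take $r\in(-\varepsilon,0]$ at an
outgoing circle and $r\in[1,1+\varepsilon)$ at an incoming circle. With respect
to the boundary orientation, $\phi$ has degree $1$ on the outgoing circles and
degree $-1$ on the incoming ones. These degrees add up to zero, so, after
shrinking $\varepsilon$, the function $\phi$ extends to a smooth map
$\phi_v:Q_v\to S^1$. Let $P_v=S^1\times Q_v$, with coordinate $\theta$ on the
first factor, and put
$$\kappa_v=(\theta,\phi_v):P_v\to T^2 .$$

For each edge $e$, running from $v$ to $w$, take
$U_e=T^2\times(-\varepsilon,1+\varepsilon)$ with coordinates $(x,r)$. Identify
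its two ends with the corresponding collars in $P_v$ and $P_w$, keeping the
coordinate $r$ and setting
\begin{equation}\label{glue}
\kappa_v=x\quad\mbox{for } r\leq0,\qquad\qquad
\kappa_w=A_ex\quad\mbox{for } r\geq1 .
\end{equation}
The result is a closed connected 3-manifold $N$. We call a manifold presented
in this way a {\it balanced graph manifold}.

\begin{lemma}\label{shs}
A balanced graph manifold carries a stable Hamiltonian structure whose Reeb
field equals $\partial_\theta$ on each $P_v$, and is a nonzero constant vector
field on each torus $T^2\times\{r\}\subset U_e$.
\end{lemma}

\begin{proof}
Choose area forms $\nu_v$ on $Q_v$ which equal $dr\wedge d\phi$ on the collars.
Since $\det A_e=1$, the forms $d\theta\wedge\nu_v$ on $P_v$ and
$dx_1\wedge dr\wedge dx_2$ on $U_e$ define a volume form $\vol$ on $N$.

Let $\chi$ be a smooth function of $r$ which is $0$ for $r\leq0$ and $1$ for
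$r\geq1$. Define $R_N=\partial_\theta$ on $P_v$. On $U_e$ let $R_N$ be tangent
to the tori, with $x$-component
$$(1-\chi(r))\,e_1+\chi(r)\,A_e^{-1}e_1 .$$
By (\ref{glue}) the two definitions agree on the overlaps. The field $R_N$
preserves $\vol$, so $\sigma=\iota_{R_N}\vol$ is closed.

The vectors $e_1$ and $A_e^{-1}e_1$ are linearly independent because
$c_e\neq0$. Let $\alpha$ on $U_e$ be the constant combination of $dx_1$ and
$dx_2$ which takes the value $1$ on both of them. On each collar in $P_v$ this
form reads $d\theta+t\,d\phi$ for some constant $t$. Extend the forms
$t\,d\phi$ to a one-form $\delta_v$ on $Q_v$ which is supported near the
collars, and put $\alpha=d\theta+\delta_v$ on $P_v$.

Then $\alpha(R_N)=1$ everywhere, so $\alpha\wedge\sigma=\vol$, and $R_N$ spans
the kernel of $\sigma$. Finally, $d\alpha=0$ on $U_e$, and $d\alpha=d\delta_v$
is pulled back from $Q_v$ on $P_v$. Hence $\iota_{R_N}d\alpha=0$.
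\end{proof}

\subsection{Second step: the twisted form}\label{form}

Let $U_v$ be the interior of $P_v$. The sets $U_v$ and $U_e$ cover $N$ and have
no triple intersections. Define a flat plane bundle $E$ by the transition
functions
\begin{equation}\label{transition}
A_{U_vU_e}=I\quad\mbox{on }\{r<0\},\qquad\qquad
A_{U_wU_e}=A_e\quad\mbox{on }\{r>1\},
\end{equation}
where $e$ runs from $v$ to $w$. Fix an irrational number $s$ and set
\begin{equation}\label{beta}
\beta_{U_v}=s\,d\kappa_v,\qquad \beta_{U_e}=s\,dx .
\end{equation}
Comparing (\ref{glue}) with (\ref{transition}), we see that $\beta$ is a closed
one-form with values in $E$.

\begin{prop}\label{aperiodic}
For every balanced graph manifold $N$, the stable Hamiltonian structure on
$\Sigma_E$ obtained from Lemma \ref{shs} and the form (\ref{beta}) is
aperiodic.
\end{prop}

\begin{proof}
Let $\gamma$ be a simple closed orbit of $R_N$. There are two cases.

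If $\gamma$ is a circle $S^1\times\{q\}$ in some $U_v$, take the constant
covector $k=(1,0)$ in the chart $U_v$. Then $\int_\gamma k\beta=s$.

Otherwise $\gamma$ is a closed straight line in a torus
$T^2\times\{r\}\subset U_e$. Its homology class in that torus is a nonzero
vector $m\in\Z^2$. Take a constant integer covector $k$ in the chart $U_e$ with
$km\neq0$. Then $\int_\gamma k\beta=s\,km$.

Both integrals are irrational, so Theorem \ref{criterion} applies.
\end{proof}

\subsection{Third step: cohomology of finite covers}\label{covers}

For the rest of \S \ref{proofmain} the graph has one vertex and one loop. The
surface $Q$ has genus $g\geq1$ and two boundary circles, and
$P=S^1\times Q$. The matrix
$$A=\begin{pmatrix}a&b\\ c&d\end{pmatrix}\in\SL
\qquad\mbox{satisfies}\qquad |a+d|>2 ,$$
which forces $c\neq0$. We write $C=T^2\times[0,1]$ for the region joining the
two boundary tori of $P$, and $\Sigma=\Sigma_E$.

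The spaces $P$ and $C$ are aspherical and their boundary tori are
$\pi_1$-injective. Hence $N$ is aspherical, and so is the torus bundle
$\Sigma$. There is an exact sequence
\begin{equation}\label{exact}
1\to\Z^2\to\pi_1(\Sigma)\to\pi_1(N)\to1 .
\end{equation}
By (\ref{transition}), a loop in $N$ which crosses $C$ algebraically $n$ times
acts on $\Z^2$ by $A^n$.

\begin{lemma}\label{vanish}
Let $N'\to N$ be a connected finite cover. Every class $u\in H^1(N';\R)$
vanishes on each component of the preimage of $C$.
\end{lemma}

\begin{proof}
Call the components of the preimage of $P$ {\it pieces}, and the components of
the preimage of $C$ {\it necks}. A neck $e$ runs from a piece $e^-$, at $r=0$,
to a piece $e^+$, at $r=1$. Let $n_e$ be its degree over $C$. If a piece $P'$
has degree $n(P')$ over $P$, then
\begin{equation}\label{degrees}
\sum_{e^-=P'}n_e=\sum_{e^+=P'}n_e=n(P').
\end{equation}

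Let $\zeta$ be a closed one-form representing $u$. Choose $j\geq1$ such that
all lifts of the $j$-fold circles $S^1\times\{q\}$ are closed. Within one piece
$P'$ these lifts are freely homotopic, since $P'$ is connected. Let $z(P')$ be
the integral of $\zeta$ over such a lift, divided by $j$.

The real cohomology of a finite cover of a torus is pulled back from the torus.
So on the two ends of a neck $e$, the class $u$ is represented by
$$z(e^-)\,d\theta+w_e^-\,d\phi\qquad\mbox{and}\qquad
z(e^+)\,d\theta+w_e^+\,d\phi$$
respectively, for some real numbers $w_e^\pm$. By (\ref{glue}),
$$z(e^-)=a\,z(e^+)+c\,w_e^+,\qquad w_e^-=b\,z(e^+)+d\,w_e^+ .$$
Since $ad-bc=1$, these equations give
\begin{equation}\label{ww}
c\,w_e^+=z(e^-)-a\,z(e^+),\qquad c\,w_e^-=d\,z(e^-)-z(e^+).
\end{equation}

The form $d\theta\wedge\zeta$ is closed on each piece $P'$. Its integral over a
boundary torus is $\pm n_ew_e^\pm$, with one sign for all outgoing tori and the
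opposite sign for all incoming ones. Stokes' theorem therefore gives
$$\sum_{e^-=P'}n_ew_e^-=\sum_{e^+=P'}n_ew_e^+ .$$
Substituting (\ref{ww}) and using (\ref{degrees}), we obtain
\begin{equation}\label{bkn}
(a+d)\,n(P')\,z(P')=\sum_{e^-=P'}n_e\,z(e^+)+\sum_{e^+=P'}n_e\,z(e^-).
\end{equation}
Choose $P'$ so that $|z(P')|$ is maximal. Then (\ref{degrees}) and (\ref{bkn})
give $|a+d|\,|z(P')|\leq2|z(P')|$. As $|a+d|>2$, all the numbers $z$ vanish. By
(\ref{ww}), so do all the numbers $w_e^\pm$.
\end{proof}

\begin{lemma}\label{descend}
Let $G'\subset\pi_1(\Sigma)$ have finite index, and let $N'$ be the finite
cover of $N$ corresponding to the image of $G'$ in $\pi_1(N)$. Every
homomorphism $u:G'\to\R$ factors through $\pi_1(N')$.
\end{lemma}

\begin{proof}
By (\ref{exact}), the kernel of $G'\to\pi_1(N')$ is a subgroup $L$ of finite
index in $\Z^2$. Some element of $G'$ acts on $L$ by $A^n$ with $n\neq0$.
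Conjugation preserves $u$, so $u$ vanishes on $(A^n-I)L$. This subgroup has
finite index in $L$, because $A$ has no eigenvalue of modulus one. Hence
$u|_L=0$.
\end{proof}

The last ingredient is a standard fact about free products.

\begin{lemma}\label{free}
Let $H=H_1*H_2$ with both factors nontrivial. No surjective homomorphism
$u:H\to\Z$ has finitely generated kernel.
\end{lemma}

\begin{proof}
The kernel $K$ acts on the Bass--Serre tree of the free product with trivial
edge stabilizers \cite{Se}. The quotient graph has edge set $\Z$ and vertex set
$\Z/u(H_1)\sqcup\Z/u(H_2)$. The group $K$ is the free product of the vertex
groups and the fundamental group of this graph.

If both $u(H_1)$ and $u(H_2)$ are nonzero, the graph has finitely many vertices
and infinitely many edges. Its fundamental group then has infinite rank. If
$u(H_i)=0$, there are infinitely many vertex groups isomorphic to $H_i$. In
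both cases $K$ is a free product of infinitely many nontrivial groups, so it is
not finitely generated.
\end{proof}

\subsection{Conclusion}

Property (A) is Proposition \ref{aperiodic}.

To prove (B), let $G'$ and $N'$ be as in Lemma \ref{descend}. Let $H$ be the
quotient of $\pi_1(N')$ by the normal closure of the fundamental groups of all
necks. By Lemmas \ref{vanish} and \ref{descend}, every homomorphism $G'\to\R$
factors through the surjection $G'\to H$.

By van Kampen's theorem, $H=F*H_2$. Here $F$ is the fundamental group of the
graph whose vertices are the pieces and whose edges are the necks. The group
$H_2$ is the free product, over all pieces $P'$, of the quotients of
$\pi_1(P')$ by the normal closure of its boundary subgroups. The group $F$ is
nontrivial, because the graph is finite and every vertex has an outgoing edge.
Let $\hat Q$ be the closed surface of genus $g$ obtained by capping off $Q$.
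The map $\pi_1(P')\to\pi_1(\hat Q)$ kills the boundary subgroups, and its image
has finite index in an infinite group. So $H_2$ is nontrivial too.

If $u:G'\to\Z$ were onto with finitely generated kernel, the induced map
$H\to\Z$ would have the same two properties. This contradicts Lemma
\ref{free}. A fibration of a closed connected manifold over the circle yields
such a homomorphism on the fundamental group, so no finite cover of $\Sigma$
fibers. This proves (B).

For $G'=\pi_1(\Sigma)$ we have $H=\Z*\pi_1(\hat Q)$. Hence $b_1(\Sigma)=2g+1$.

To prove (C), it is enough to treat a connected finite cover $\Sigma'$, with
fundamental group $G'$. Let $\zeta$ be a closed one-form on $\Sigma'$. By Lemma
\ref{shs}, each orbit of the lifted Reeb field $R$ lies in a compact connected
submanifold $Z\subset\Sigma'$ which projects either to a torus
$T^2\times\{r\}\subset C$ or to a circle $S^1\times\{q\}\subset P$. In both
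cases every element of $\pi_1(Z)$ has a power whose image in $\pi_1(N')$ is
conjugate into the fundamental group of a neck. In the second case this is seen
by moving $q$ to $\partial Q$. By Lemmas \ref{vanish} and \ref{descend},
$\zeta|_Z$ is exact.

Thus the integrals of $\zeta$ along any fixed orbit are bounded, and the time
average of $\zeta(R)$ vanishes at every point. By dominated convergence,
$\int\zeta(R)\,d\mu=0$ for every invariant probability measure $\mu$. This
finishes the proof of Theorem \ref{main}. \qed

\section{Proofs of Corollaries \ref{levels} and \ref{all}}

\begin{proof}[Proof of Corollary \ref{levels}]
Let $(\Sigma,\lambda,\omega)$ be as in Theorem \ref{main}. For small $t_0>0$
the form $\omega+d(t\lambda)$ is symplectic on $\Sigma\times(-t_0,t_0)$. Take
$t$ as the Hamiltonian. The symplectic form restricts to $\omega+t\,d\lambda$
on the level $\Sigma\times\{t\}$, and the kernel of this restriction is spanned
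by $R$. So each level is stabilized by $\lambda$, and its characteristics are
the Reeb orbits.
\end{proof}

\begin{proof}[Proof of Corollary \ref{all}]
Let $M$ be a closed orientable aspherical 3-manifold. We use geometrization and
the following known facts; see \cite{AFW} for a survey.
\begin{itemize}
\item If the geometric decomposition of $M$ has a hyperbolic piece, then a
finite cover of $M$ fibers over the circle \cite{Ag,PW}. The same holds if $M$
is a Sol manifold.
\item If $M$ is Seifert fibered, it is finitely covered by an oriented circle
bundle over a closed oriented surface of positive genus.
\item In the remaining case $M$ is a non-geometric graph manifold. It has a
finite cover whose Seifert pieces are products of $S^1$ with oriented surfaces
of genus at least two \cite{KL}. The fibers of adjacent pieces are linearly
independent in the homology of their common torus.
\end{itemize}
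Fix an irrational number $s$. We treat the three kinds of covers in turn.

{\it Fibered manifolds.} Let $\theta:N\to S^1$ be a fibration. By Moser's
theorem the monodromy may be taken to preserve an area form. Its suspension is
a stable Hamiltonian structure with $\alpha=d\theta$. Take $E$ trivial and
$\beta=(s\,d\theta,0)$. Then (\ref{irr}) holds with $k=(1,0)$ on every closed
orbit.

{\it Circle bundles.} Let $\alpha$ be a connection form and let $\sigma$ be the
pullback of an area form. The Reeb orbits are the fibers. The fundamental group
is generated by elements $p_i,q_i$ and the central fiber class $f$, with the
relation $\prod_i[p_i,q_i]=f^n$ for some $n\in\Z$. Let $p_1$ act on $\R^2$ by
the matrix $\left(\begin{smallmatrix}1&n\\0&1\end{smallmatrix}\right)$. Let
$q_1$ and $f$ act by the translations by $se_2$ and $se_1$, and let the other
generators act trivially. The action of $f$ commutes with the others, and
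$[p_1,q_1]$ acts as the translation by $nse_1$. So this defines a homomorphism
to $\SL\ltimes\R^2$. By Lemma \ref{rep}, with $k_0=(1,0)$, condition
(\ref{irr}) holds on every fiber.

{\it Graph manifolds.} In the base of each piece choose a nonseparating simple
closed curve. The union of the tori lying over these curves is dual to a class
in $H^1(\,\cdot\,;\Z/2)$. This class is nonzero on each piece and vanishes on
the gluing tori. In the corresponding double cover $N$, every piece is again a
product and has an even number of boundary tori. The dual graph of $N$
therefore has an Euler circuit. Direct the edges along it, so that each vertex
has as many incoming as outgoing edges.

Orient the base surfaces compatibly with $N$ and choose collar coordinates as
in \S \ref{base}. The gluing maps are isotopic to linear maps. These have
determinant $1$ because $N$ is oriented, and $c_e\neq0$ because adjacent fibers
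are independent. Thus $N$ is a balanced graph manifold, and Proposition
\ref{aperiodic} applies.
\end{proof}

\section{Examples}

{\bf Example 1.} In \S \ref{covers} take $g=1$ and
$A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Then
$A^{-1}e_1=(1,-1)$ and $\alpha=dx_1$ on $C$. The Reeb field of $\Sigma$ is
$\partial_\theta+s\,\partial_{y_1}$ over $P$, and
$$\partial_{x_1}-\chi(r)\,\partial_{x_2}
+s\,\partial_{y_1}-s\chi(r)\,\partial_{y_2}$$
over $C$. These formulas define a smooth family of stable Hamiltonian
structures on one manifold, parametrized by $s\in\R$. Closed orbits exist
exactly when $s$ is rational. The form $\omega$ has the periods $1$ and $\pm s$
on the coordinate tori $(y_1,y_2)$ and $(x_1,y_2)$. This is the irrationality
of $[\omega]$ mentioned in \S \ref{intro}.

\medskip\noindent
{\bf Example 2.} Take instead
$A=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$, which has trace
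$2$. Proposition \ref{aperiodic} still applies. Now, however, $\theta$ on $P$
and $x_1$ on $C$ fit together to a fibration $N\to S^1$. So $\Sigma$ fibers
over the circle, and the fibers are cross sections of the Reeb flow. The strict
inequality $|a+d|>2$ in \S \ref{covers} is therefore needed.

\medskip\noindent
{\bf Example 3.} The dynamics on the manifolds of Theorem \ref{main} need not
be integrable. Choose a disc $D$ in the interior of $Q$, disjoint from the
collars, on which $\delta_v=0$. Let $h:S^1\times D\to\R$ be compactly
supported in $S^1\times{\rm int}\,D$, and replace $\sigma$ by
$\sigma+dh\wedge d\theta$. The form $\alpha\wedge\sigma$ does not change, and
$d\alpha=0$ on $S^1\times D$. So we again have a stable Hamiltonian structure
on $N$. Its Reeb flow on $S^1\times D$ is the suspension of the Hamiltonian
isotopy generated by $h$.

A closed orbit in $S^1\times D$ winds $n\geq1$ times around $S^1$, and
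$k=(1,0)$ gives $\int_\gamma k\beta=ns$. By Theorem \ref{criterion}, the
structure on $\Sigma$ is still aperiodic. If the time-one map of $h$ has a
horseshoe, the Reeb flow on $\Sigma$ has positive topological entropy and no
closed orbit.

\end{document}
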